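\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{chngcntr}
\usepackage{tikz}
\usepackage{hyperref}

\counterwithin{section}{part}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\X{\mathbb{X}}
\def\D{\mathcal{D}}
\def\Hc{\mathcal{H}}
\def\Oc{\mathcal{O}}
\def\Pc{\mathcal{P}}
\def\p{\mathbf{p}}
\def\cb{\mathbf{c}}
\def\ph{\varphi}
\def\vc{\vec c}
\def\vx{\vec x}
\def\vy{\vec y}
\def\om{\vec\omega}
\DeclareMathOperator{\Hom}{Hom}
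\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\add}{add}

\title{Quivers with infinitely many maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of maximal green sequences is known to be finite for quivers of finite or affine cluster type and for acyclic quivers with three vertices. We show that finiteness fails in general: a quiver with eight vertices, of mutation type $E_6^{(1,1)}$, has maximal green sequences of arbitrarily large length. More generally, we consider the quiver obtained by doubling the center of a star with three arms. We prove that all quivers in its mutation class have finitely many maximal green sequences if and only if the star admits a strictly subadditive labeling. In the borderline cases every seed carries two independent additive labelings, whose ratio controls the colors of the vertices. The long sequences arise when this ratio approaches a quadratic irrational from both sides.
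\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

All quivers in this paper are finite and have neither loops nor oriented $2$-cycles. The \emph{framed quiver} of a quiver $Q$ is obtained by adding, for each vertex $i$, a new vertex $i'$ and an arrow $i\to i'$. Suppose that we mutate the framed quiver several times, never at the new vertices. In the result, a vertex $i$ of $Q$ is \emph{green} if it receives no arrow from a new vertex, and \emph{red} if it sends no arrow to a new vertex. A \emph{maximal green sequence} for $Q$ is a finite sequence of mutations, each at a green vertex, after which all vertices of $Q$ are red.

Maximal green sequences were introduced by Keller~\cite{Ke}. Each of them factors the Donaldson--Thomas invariant of $Q$ into quantum dilogarithms. They also appear in the computation of finite BPS spectra~\cite{ACC} and in proofs of periodicity of $Y$-systems~\cite{Miz}; see~\cite{KD} for a survey.

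Their systematic study was started by Br\"ustle, Dupont and P\'erotin~\cite{BDP}, who considered both existence and finiteness. Existence is not invariant under mutation~\cite{Mu}. It was settled for quivers of finite mutation type by Mills~\cite{Mi}, and studied for quivers coming from weighted projective lines by Fu and Geng~\cite{FG}. Finiteness was proved in~\cite{BDP} for quivers of finite cluster type, for acyclic quivers of affine type, and for acyclic quivers with at most three vertices. Br\"ustle, Hermes, Igusa and Todorov~\cite{BHIT} extended it to all quivers mutation equivalent to an acyclic quiver of affine type, and Igusa and Zhou~\cite{IZ} proved an analog for $m$-maximal green sequences. To our knowledge, it has remained open whether any quiver has infinitely many maximal green sequences. We show that such quivers exist.

Let $\p=(p_1,p_2,p_3)$ be a triple of integers $p_i\geq 2$. The quiver $Q_\p$ has vertices $u$, $z$ and $w_{i,j}$ for $i=1,2,3$ and $1\leq j<p_i$. It has two arrows $u\to z$, arrows $z\to w_{i,1}\to u$, and arrows $w_{i,j+1}\to w_{i,j}$; see Figure~\ref{fig:Q}. A \emph{reorientation} of $Q_\p$ is obtained by reversing some of the arrows $w_{i,j+1}\to w_{i,j}$. Deleting $z$ from $Q_\p$ leaves a star with three arms, whose underlying graph we denote by $\Gamma_\p$.

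\begin{figure}[ht]
\begin{tikzpicture}[>=stealth]
\node (u) at (0,1.3) {$u$};
\node (z) at (0,-1.3) {$z$};
\node (a1) at (-1.6,0) {$w_{1,1}$};
\node (a2) at (-3.3,0) {$w_{1,2}$};
\node (b1) at (1.4,0) {$w_{2,1}$};
\node (b2) at (3.0,0) {$w_{2,2}$};
\node (c1) at (5.8,0) {$w_{3,1}$};
\node (c2) at (7.5,0) {$w_{3,2}$};
\draw[->] ([xshift=-2pt]u.south)--([xshift=-2pt]z.north);
\draw[->] ([xshift=2pt]u.south)--([xshift=2pt]z.north);
\foreach \s/\t in {z/a1,a1/u,z/b1,b1/u,z/c1,c1/u,a2/a1,b2/b1,c2/c1}
  \draw[->] (\s)--(\t);
\end{tikzpicture}
\caption{\label{fig:Q}The quiver $Q_{3,3,3}$.}
\end{figure}

\begin{mainthm}\label{thm:A}
The quiver $Q_{3,3,3}$ has maximal green sequences of arbitrarily large length. The same is true for $Q_\p$ whenever $p_1,p_2,p_3\geq3$.
\end{mainthm}

A labeling $\nu$ of the vertices of a graph by positive reals is \emph{strictly subadditive} if $2\nu(i)$ exceeds the sum of the labels of the neighbors of $i$ for every $i$. It is \emph{additive} if these two numbers are always equal. By Vinberg's theorem~\cite{V}, the connected graphs with such labelings are the finite and the affine $ADE$ Dynkin diagrams, respectively.

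\begin{mainthm}\label{thm:B}
The following are equivalent:
\begin{enumerate}
\item every quiver mutation equivalent to $Q_\p$ has finitely many maximal green sequences;
\item $\Gamma_\p$ admits a strictly subadditive labeling, that is, $\frac1{p_1}+\frac1{p_2}+\frac1{p_3}>1$.
\end{enumerate}
If they fail, then some reorientation of $Q_\p$ has maximal green sequences of arbitrarily large length.
\end{mainthm}

The implication (2)$\Rightarrow$(1) follows from~\cite{BHIT}; our contribution is the converse. The minimal cases are $\p=(3,3,3)$, $(2,4,4)$ and $(2,3,6)$, in which $\Gamma_\p$ has an additive labeling. They give the finite mutation classes $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$~\cite{BG,GK}. The last two are the cluster types of the Grassmannians $\mathrm{Gr}(4,8)$ and $\mathrm{Gr}(3,9)$~\cite{Sc}. None of our examples is acyclic, and we do not settle the finiteness question for acyclic quivers.

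Our method has a parallel in the work of Galashin and Pylyavskyy~\cite{GP} on $T$-systems. They control the signs in a tropical mutation dynamics by a linear functional, the \emph{speed}, which is built from the additive labeling of an affine subgraph and is monotone in time. They also use Vinberg's dichotomy to separate bounded from unbounded behavior. Both devices have analogs for green sequences. In the three minimal cases each seed has a two-dimensional space of additive labelings (Remark~\ref{rmk:labelings}), and their ratio assigns a \emph{phase} to every vertex. Monotonicity of the phase replaces the computation of colors. Freezing two vertices of different phases leaves only finitely many seeds, as in finite type.

Part~\ref{part:tilting} makes these two statements precise (Proposition~\ref{prop:green} and Lemma~\ref{lem:handover}). We use the language of weighted projective lines, due to Geigle, Lenzing and Meltzer~\cite{GL,LM93,LM00}. In Part~\ref{part:construction} we encode maximal green sequences by sequences of objects called \emph{rounds}. We exhibit one round in Section~\ref{sec:rounds} and make it arbitrarily long in Section~\ref{sec:long}. Both theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:conj} lists some conjectures.

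\part{Green sequences from tilting objects}\label{part:tilting}

\section{Preliminaries}

\subsection{\texorpdfstring{$c$}{c}-vectors}
Let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$, and write $[a]_+=\max(a,0)$. Mutation at $k$ negates $b_{ij}$ if $k\in\{i,j\}$, and otherwise replaces it by
\[
b_{ij}+[b_{ik}]_+b_{kj}+b_{ik}[b_{jk}]_+.
\]
The \emph{$c$-vector} of a vertex $i$ in a mutated framed quiver is $c_i=(b_{ij'})_j$. Thus $i$ is green if $c_i\geq0$ and red if $c_i\leq 0$. Mutation at a green vertex $k$ acts by
\begin{equation}\label{eq:c}
c_k\mapsto-c_k,\qquad c_i\mapsto c_i+[b_{ik}]_+c_k\quad(i\neq k).
\end{equation}

Let $K$ be a lattice with an integral skew-symmetric form $\{\cdot,\cdot\}$. A basis $\cb=(c_1,\dots,c_n)$ of $K$ defines a quiver $Q(\cb)$ with $b_{ij}=\{c_i,c_j\}$. Let $\mu_k(\cb)$ be the basis given by~\eqref{eq:c}.

\begin{lemma}\label{lem:linear}
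Let $\cb^{(t+1)}=\mu_{k_t}(\cb^{(t)})$ for $0\leq t<m$. Suppose that each $c^{(t)}_{k_t}$ is a nonnegative combination of the vectors of $\cb^{(0)}$, and that $\cb^{(m)}$ is a permutation of $-\cb^{(0)}$. Then $(k_0,\dots,k_{m-1})$ is a maximal green sequence for $Q(\cb^{(0)})$.
\end{lemma}
\begin{proof}
By bilinearity, $Q(\mu_k(\cb))$ is the mutation of $Q(\cb)$ at $k$. By induction on $t$, the $c$-vectors after $t$ mutations are the coordinate vectors of $\cb^{(t)}$ in the basis $\cb^{(0)}$, and $k_t$ is green.
\end{proof}

\begin{lemma}\label{lem:source}
Let $Q'$ be obtained from $Q$ by adding a source $0$. If $\mathbf k$ is a maximal green sequence for $Q$, then $(0,\mathbf k)$ is a maximal green sequence for $Q'$.
\end{lemma}
\begin{proof}
Write $Q'=Q(e_0,\dots,e_n)$, so that $\{e_0,e_i\}\geq0$ for all $i$. The first mutation replaces $e_0$ by $-e_0$ and changes no other vector. Afterwards $c_1,\dots,c_n$ evolve as they do for $Q$. Each mutated vector $c_k$ is a nonnegative combination of $e_1,\dots,e_n$, so $b_{0k}=\{-e_0,c_k\}\leq0$. Hence $c_0$ stays equal to $-e_0$.
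\end{proof}

\subsection{Weighted projective lines}
From now until Section~\ref{sec:proofs}, we assume that
\[
\p\in\{(3,3,3),\ (2,4,4),\ (2,3,6)\},
\]
and we put $p=p_3$ and $n=p_1+p_2+p_3-1$. The facts in this subsection can be found in~\cite{GL}.

Let $\X$ be the weighted projective line of type $\p$ over $\C$. Its category $\Hc$ of coherent sheaves is hereditary and has finite-dimensional $\Hom$ spaces. Every indecomposable object of $\D=D^b(\Hc)$ is a shift of a vector bundle or of a torsion sheaf. The group $K_0(\D)$ is free of rank $n$, and its Euler form $\chi(X,Y)=\sum_m(-1)^m\dim\Hom(X,Y[m])$ is unimodular.

The line bundles $\Oc(\vy)$ are indexed by the abelian group generated by $\vx_1,\vx_2,\vx_3$ with relations $p_1\vx_1=p_2\vx_2=p_3\vx_3=:\vc$. We have $\deg\Oc(\vx_i)=p/p_i$. The element $\om=\vc-\vx_1-\vx_2-\vx_3$ has degree $0$ and order $p$. Write $\tau$ for the twist by $\om$. Serre duality says that
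\[
\Hom(X,Y[1])\cong\Hom(Y,\tau X)^*.
\]
There is a nonzero map $\Oc(\vy)\to\Oc(\vy\,')$ if and only if $\vy\,'-\vy$ is a nonnegative combination of the $\vx_i$. If $\vy\,'-\vy=\sum y_i\vx_i$, then
\begin{equation}\label{eq:floor}
\chi\bigl(\Oc(\vy),\tau^j\Oc(\vy\,')\bigr)=1+j+\sum_{i=1}^3\left\lfloor\frac{y_i-j}{p_i}\right\rfloor .
\end{equation}
The sheaf $\bigoplus\Oc(\vy)$, summed over the distinct elements $\vy=j\vx_i$ with $0\leq j\leq p_i$, has no self-extensions.

For $l\in\Z/p_i$, let $S_{i,l}$ be the cokernel of $\Oc((l-1)\vx_i)\to\Oc(l\vx_i)$. It is a simple sheaf of degree $p/p_i$, and all other simple sheaves have degree $p$. We have $\tau S_{i,l}=S_{i,l-1}$. For $\vy=\sum y_i\vx_i$,
\begin{equation}\label{eq:simple}
\dim\Hom(\Oc(\vy),S_{i,l})=\dim\Ext^1(S_{i,l+1},\Oc(\vy))=
\begin{cases}1,&y_i\equiv l\pmod{p_i},\\0,&\text{otherwise.}\end{cases}
\end{equation}
There is no $\Ext^1$ from a vector bundle to a torsion sheaf.

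\subsection{Phases}
Put $v(X)=(\rk X,\deg X)\in\Z^2$. The \emph{phase} of an indecomposable sheaf $X$ is the number $\ph(X)\in(-\frac12,\frac12]$ such that $v(X)$ has argument $\pi\ph(X)$. We extend it to all indecomposable objects by $\ph(X[1])=\ph(X)+1$. Note that $\ph(\tau X)=\ph(X)$.

\begin{theorem}[\cite{GL,LM93,LM00,Mel}]\label{thm:tubular}
\leavevmode
\begin{enumerate}
\item If $X,Y$ are indecomposable and $\ph(X)>\ph(Y)$, then $\Hom(X,Y)=0$.
\item For every $M\in SL_2(\Z)$ there is a triangle autoequivalence $g$ of $\D$ which satisfies $v(gX)=Mv(X)$ and preserves the relations $<$ and $=$ between phases.
\item The quadratic form $\chi(x,x)$ is positive semidefinite. Its radical $R$ has rank $2$, and $p\,\chi(x,r)=\det(v(x),v(r))$ for all $x\in K_0(\D)$ and $r\in R$.
\item An indecomposable sheaf $E$ with $\Ext^1(E,E)=0$ satisfies $\chi(E,E)=1$ and is determined by its class in $K_0(\D)$.
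\end{enumerate}
\end{theorem}

We call the autoequivalences in (2) \emph{symmetries}. They commute with $\tau$, and they include the shifts and the twists by line bundles. Every indecomposable object can be moved to phase $\frac12$, that is, to a torsion sheaf, by a symmetry. If its vector $v$ is primitive, it becomes a simple sheaf $S_{m,l}$ with $p_m=p$. In particular, each phase contains only finitely many indecomposable objects with primitive $v$.

Part (1) and Serre duality give the rule that we use in place of sign computations:
\begin{equation}\label{eq:rule}
\ph(X)<\ph(Y)\quad\Longrightarrow\quad\Hom(X,Y[m])=0\ \text{ for all }m>0.
\end{equation}
For indecomposable $X,Y$ with $0<\ph(Y)-\ph(X)<1$, it follows that $\dim\Hom(X,\tau^jY)=\chi(X,\tau^jY)$. For such $X,Y$ we put
\[
J(X,Y)=\{j\in\Z/p:\Hom(X,\tau^jY)\neq0\}.
\]
By Serre duality,
\begin{equation}\label{eq:J}
\Hom(Y,X[1])=0\iff1\notin J(X,Y),\qquad J(Y,X[1])=1-J(X,Y).
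\end{equation}

\subsection{Tilting objects}
A \emph{tilting sheaf} is a sum $T=T_1\oplus\dots\oplus T_n$ of $n$ pairwise non-isomorphic indecomposable sheaves with $\Ext^1(T,T)=0$. It generates $\D$ and gives an equivalence $\D\cong D^b(\End T)$; see~\cite{Mel}. We need two facts of Happel and Ringel~\cite[Section~4]{HR}, which hold in $\Hc$ with the same proofs.
\begin{itemize}
\item If $E,F$ are indecomposable sheaves and $\Ext^1(F,E)=0$, then every nonzero map $E\to F$ is injective or surjective.
\item The Gabriel quiver of $\End T$ has no oriented cycles.
\end{itemize}

Call an object of $\D$ \emph{narrow} if the phases of its indecomposable summands lie in a closed interval of length less than $1$. Equivalently, some symmetry takes it to a sheaf. A \emph{cluster} is the image of a tilting sheaf under a symmetry. Thus a narrow object $T$ with $n$ pairwise non-isomorphic indecomposable summands is a cluster if and only if $\Hom(T,T[1])=0$.

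Clusters are \emph{silting objects}: they generate $\D$ and satisfy $\Hom(T,T[m])=0$ for $m>0$. We take silting objects without repeated summands. For a silting object $T$ put
\[
\D_T=\{X\in\D:\Hom(T,X[m])=0\text{ for all }m>0\},
\]
and write $T\geq T'$ if $T'\in\D_T$. The \emph{left mutation} of $T$ at $k$ replaces $T_k$ by the object $T_k'$ in the triangle
\begin{equation}\label{eq:triangle}
T_k\to\bigoplus_{i\neq k}T_i^{\beta_i}\to T_k'\to T_k[1],
\end{equation}
whose first map is a minimal left $\add(\bigoplus_{i\neq k}T_i)$-approximation.

\begin{theorem}[{Aihara--Iyama \cite[Section~2]{AI}}]\label{thm:AI}
Let $T,T',T''$ be silting objects.
\begin{enumerate}
\item $\D_T$ is generated by the objects $T[m]$, $m\geq0$, under extensions and direct summands. The relation $\geq$ is a partial order, and $T\geq T'$ implies $\D_T\supset\D_{T'}$.
\item A left mutation of $T$ is a silting object smaller than $T$. If $T>T'$, then some left mutation of $T$ is $\geq T'$.
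\item If $T\geq T''\geq T'$, then every common summand of $T$ and $T'$ is a summand of $T''$.
\end{enumerate}
\end{theorem}

\section{Chains of clusters give green sequences}

Let $T$ be a cluster, and let $C_1,\dots,C_n\in\D$ correspond to the simple $\End T$-modules. Thus $\Hom(T_i,C_j[m])$ is one-dimensional if $i=j$ and $m=0$, and is zero otherwise. The classes $[C_i]$ form the basis $\cb(T)$ of $K_0(\D)$ dual to the classes $[T_i]$. We equip $K_0(\D)$ with the form
\[
\{x,y\}=\chi(y,x)-\chi(x,y)
\]
and put $Q(T)=Q(\cb(T))$. This quiver is not changed by symmetries.

\begin{remark}\label{rmk:labelings}
Let $\nu(i)=\rk T_i$ for all $i$, or $\nu(i)=\deg T_i$ for all $i$. By Theorem~\ref{thm:tubular}(3), the class $\sum\nu(i)[C_i]$ lies in $R$. This says that
\[
2\nu(i)=\sum_j(a_{ij}-r_{ij})\nu(j),
\]
where $a_{ij}$ and $r_{ij}$ count the arrows and the minimal relations of $\End T$ between $i$ and $j$. So rank and degree are additive labelings, with relations counted as negative edges and with labels of either sign. For the rank this is due to H\"ubner~\cite{Hu}.
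\end{remark}

A \emph{step} is a pair of clusters $T\to T'$ such that $T'$ is a left mutation of $T$ and $T\oplus T'$ is narrow. We write $T\rightsquigarrow T'$ if $T'$ is reached from $T$ by finitely many steps. The next two statements are versions of known results~\cite{BKL,BY}; we prove them in the form we need.

\begin{lemma}\label{lem:step}
If $T\to T'$ is a step at $k$, then $\cb(T')=\mu_k(\cb(T))$.
\end{lemma}
\begin{proof}
By~\eqref{eq:triangle}, the basis $\cb(T')$ consists of $-[C_k]$ and the classes $[C_i]+\beta_i[C_k]$ for $i\neq k$. We have to show that $\beta_i=[b_{ik}]_+$.

We may assume that $T$ and $T'$ are sheaves. Put $e^m(i,j)=\dim\Hom(C_i,C_j[m])$. Since $\End T$ has no oriented cycles, $\beta_i$ is the number of irreducible maps $T_k\to T_i$ in $\add T$, which is $e^1(i,k)$. Each $C_i$ is indecomposable and receives a nonzero map from $T_i$, so it lies in $\Hc$ or in $\Hc[1]$. The triangle~\eqref{eq:triangle} gives
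\begin{equation}\label{eq:Tprime}
\Hom(T',C_k[m])\neq0\iff m=1.
\end{equation}
Hence $C_k$ lies in $\Hc$. Therefore $e^2(k,i)=0$ and
\[
b_{ik}=e^1(i,k)-e^2(i,k)-e^1(k,i).
\]
If $\beta_i=0$, we are done. Let $\beta_i>0$. Then $e^1(k,i)=0$, as there are no oriented cycles.

Suppose that $e^2(i,k)>0$. Then $C_i=E[1]$ for a sheaf $E$, and both $\Hom(E,C_k)$ and $\Ext^1(E,C_k)$ are nonzero. Since $\Ext^1(C_k,E)=\Hom(C_k,C_i)=0$, there is an injective or a surjective map $E\to C_k$. Then $\Ext^1(E,C_k)$ is a quotient of $\Ext^1(C_k,C_k)$ or of $\Ext^1(E,E)$. Both of these vanish, a contradiction. Thus $b_{ik}=\beta_i$.
\end{proof}

\begin{proposition}\label{prop:green}
A sequence of $m$ steps from a cluster $U$ to $U[1]$ gives a maximal green sequence of length $m$ for $Q(U)$.
\end{proposition}
\begin{proof}
We apply Lemmas~\ref{lem:linear} and~\ref{lem:step}. The last basis is a permutation of $-\cb(U)$. Let $T\to T'$ be one of the steps, at $k$, and let $C_k$ be the corresponding object for $T$. We have $U\geq T\geq T'\geq U[1]$.

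Since $C_k\in\D_T\subset\D_U$, we have $\Hom(U,C_k[j])=0$ for $j>0$. Since $U[1]\in\D_{T'}$, Theorem~\ref{thm:AI}(1) and~\eqref{eq:Tprime} give $\Hom(U[1],C_k[j])=0$ for $j\leq0$. Thus $\Hom(U,C_k[j])=0$ for all $j\neq0$. The coordinates $\chi(U_i,C_k)$ of $[C_k]$ in the basis $\cb(U)$ are therefore nonnegative.
\end{proof}

\section{Freezing two phases}

\begin{lemma}\label{lem:finite}
Let $Y,Z$ be indecomposable sheaves of different phases. Only finitely many tilting sheaves have both $Y$ and $Z$ as summands.
\end{lemma}
\begin{proof}
Let $E$ be an indecomposable summand of such a tilting sheaf. The numbers $\chi(Y,E)$ and $\chi(E,Y)$ are nonnegative. Their sum is at most $2$, since the quadratic form is nonnegative on $[E]-[Y]$. So $0\leq\chi(Y,E)\leq2$, and similarly $0\leq\chi(Z,E)\leq 2$.

The quadratic form is positive definite on $K_0(\D)/R$, so $[E]$ lies in one of finitely many cosets of $R$. Let $E'$ be another such sheaf in the same coset, and put $r=[E]-[E']$. By Theorem~\ref{thm:tubular}(3), both $\det(v(Y),v(r))$ and $\det(v(Z),v(r))$ have absolute value at most $2p$. As $v(Y)$ and $v(Z)$ are linearly independent, there are finitely many possibilities for $v(r)$. The vector $v(r)$ determines $\chi(\cdot,r)$ and hence $r$. We conclude by Theorem~\ref{thm:tubular}(4).
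\end{proof}

\begin{lemma}\label{lem:handover}
Let $T,T'$ be clusters such that $T\oplus T'$ is narrow. Suppose that they have common indecomposable summands $Y,Z$ with $\ph(Y)<\ph(Z)$.
\begin{enumerate}
\item If $T\geq T'$, then $T\rightsquigarrow T'$.
\item Suppose that all summands of $T$ other than $Z$ have phase at most $\ph(Y)$, and that all summands of $T'$ other than $Y$ have phase greater than $\ph(Y)$. Then $T\geq T'$, and hence $T\rightsquigarrow T'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $T$ and $T'$ are sheaves. Let $T''$ be a silting object with $T\geq T''\geq T'$, and let $E[j]$ be a summand of it, where $E$ is an indecomposable sheaf. If $j<0$, then $T\geq T''$ gives $\Hom(T,E)=\Ext^1(T,E)=0$. If $j>0$, then $T''\geq T'$ gives $\Hom(E,T')=\Ext^1(E,T')=0$. Both cases are impossible, because $T$ and $T'$ generate $\D$.

So $T''$ is a tilting sheaf, and it contains $Y$ and $Z$ by Theorem~\ref{thm:AI}(3). By Lemma~\ref{lem:finite} there are finitely many such $T''$. Repeated use of Theorem~\ref{thm:AI}(2) now leads from $T$ to $T'$ through tilting sheaves.

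(2) Let $A$ and $B$ be indecomposable summands of $T$ and $T'$, respectively. We need $\Hom(A,B[m])=0$ for $m>0$. If $A=Z$ or $B=Y$, then $A$ and $B$ are summands of the same cluster. Otherwise $\ph(A)<\ph(B)$, and~\eqref{eq:rule} applies.
\end{proof}

\part{The construction}\label{part:construction}

\section{Admissible triples}

\begin{definition}
A pair $(X,Y)$ of indecomposable objects is \emph{admissible} if
\[
0<\ph(Y)-\ph(X)<1,\qquad\det(v(X),v(Y))=1,\qquad1\notin J(X,Y).
\]
A triple $(X,Y,Z)$ is \emph{admissible} if $(X,Y)$ and $(Y,Z)$ are admissible and
\[
\ph(Z)<\ph(X)+1,\qquad1\notin J(X,Z),\qquad2\in J(X,Z).
\]
\end{definition}

Both notions are preserved by symmetries.

\begin{lemma}\label{lem:normal}
Up to symmetries, the admissible triples are exactly the triples
\begin{equation}\label{eq:normal}
X=\Oc(j\vx_i),\qquad Y=S_{m,l},\qquad Z=\Oc(-\om)[1]
\end{equation}
with $1\leq j\leq p_i$, $p_m=p$ and $\Ext^1(Y,X)=\Ext^1(Y,\Oc)=0$.
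\end{lemma}
\begin{proof}
Given an admissible triple, move $Y$ to phase $\frac12$. Then $Y=S_{m,l}$ with $p_m=p$. The conditions on determinants and phases say that $X$ and $Z[-1]$ are line bundles with $\deg Z[-1]<\deg X$. After a twist we have $Z=\Oc(-\om)[1]$ and $X=\Oc(\vy)$ with $\deg X>0$.

For an indecomposable sheaf $W$ of positive phase, we have $\Hom(W,\tau Z)=\Ext^1(W,\Oc)$ and $\Hom(W,\tau^2Z)\cong\Hom(\Oc,W)^*$. Thus
\begin{equation}\label{eq:WZ}
1\notin J(W,Z)\iff\Ext^1(W,\Oc)=0,\qquad2\in J(W,Z)\iff\Hom(\Oc,W)\neq0.
\end{equation}
So $2\in J(X,Z)$ means that $\vy=\sum y_i\vx_i$ with all $y_i\geq0$. By~\eqref{eq:floor}, the condition $1\notin J(X,Z)$ then means that $1+\sum\lfloor-y_i/p_i\rfloor\geq0$. That is, $\vy=j\vx_i$ with $1\leq j\leq p_i$. By~\eqref{eq:J} and~\eqref{eq:WZ}, the two remaining conditions are $\Ext^1(Y,X)=0$ and $\Ext^1(Y,\Oc)=0$. All these implications are reversible.
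\end{proof}

We now complete the triple~\eqref{eq:normal} to a cluster. Call the sheaves $S_{1,1}$, $S_{2,1}$, $S_{3,1}$ and $S_{i,j+1}$ \emph{forbidden}. By~\eqref{eq:simple}, they are the sheaves $S_{a,b}$ with a nonzero $\Ext^1$ to one of $\Oc$, $X$, $\Oc(\vc)$. In particular, $Y$ is not forbidden. The other sheaves $S_{a,b}$ split into maximal \emph{runs} $S_{a,b},S_{a,b+1},\dots,S_{a,b+r-1}$.

The sheaves filtered by such a run form a category equivalent to the representations of a linearly oriented quiver of type $A_r$. There are no extensions between different runs. A \emph{flag} in a run is a sequence $W_1,\dots,W_r$ in which $W_1$ is the indecomposable sheaf of length $r$, and $W_{s+1}$ is obtained from $W_s$ by removing its top or its socle. The members of a flag have no extensions with each other, and $W_r$ can be any simple sheaf of the run.

Choose a flag in each run, so that one of the flags ends in $Y$. Take the direct sum of $X$, $Z$, all members of the flags, and also $\Oc(\vc)$ if $j<p_i$. We call this object a \emph{completion} of the triple. Completions of other admissible triples are defined by applying symmetries.

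\begin{lemma}\label{lem:completion}
A completion of $(X,Y,Z)$ is a cluster containing $X$, $Y$ and $Z$. The phases of its summands other than $X$ and $Z$ lie in $(\ph(X),\ph(Y)]$.
\end{lemma}
\begin{proof}
The claim about phases is clear from~\eqref{eq:normal}, and it shows that the completion is narrow. If $j=p_i$, there are three forbidden sheaves and two summands outside the flags. If $j<p_i$, these numbers are four and three. In both cases there are $n$ summands. The summands other than $Z$ are sheaves which have no $\Ext^1$ to each other or to $\Oc$. By~\eqref{eq:rule}, \eqref{eq:J} and~\eqref{eq:WZ}, they have no extensions with $Z$ either.
\end{proof}

\begin{lemma}\label{lem:quiver}
Let $U$ be a completion of the triple~\eqref{eq:normal} with $X=\Oc(\vc)$. Then $Q(U)$ is a reorientation of $Q_\p$. If $\Hom(X,Y)\neq0$, then the flags can be chosen so that $Q(U)=Q_\p$.
\end{lemma}
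\begin{proof}
There is one flag $W_{a,1},\dots,W_{a,p_a-1}$ for each $a=1,2,3$. The sheaf $W_{a,1}$ has socle $S_{a,2}$ and top $S_{a,p_a}$. Consecutive members of a flag are joined by an inclusion or a surjection, and the endomorphism algebra of the flag is the path algebra of these maps.

By~\eqref{eq:simple}, $\dim\Hom(X,W_{a,s})$ is the multiplicity of $S_{a,p_a}$ in $W_{a,s}$, and $\dim\Hom(W_{a,s},Z)$ is the multiplicity of $S_{a,2}$. By~\eqref{eq:floor}, $\dim\Hom(X,Z)=1$. There are no other maps between distinct summands.

Consider the quiver formed by the maps in the flags and by three paths $X\to W_{a,1}\to Z$. Impose two relations identifying these three paths. The resulting algebra has global dimension $2$, and we have just seen that it has the same Cartan matrix as $\End U$. The Cartan matrix determines the Euler form on the simple modules. Hence, in $Q(U)$, each of the listed maps gives one arrow in the opposite direction, and the two relations give two arrows from the vertex of $X$ to the vertex of $Z$. This is a reorientation of $Q_\p$, with $u$, $z$, $w_{a,s}$ corresponding to $X$, $Z$, $W_{a,s}$.

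If $\Hom(X,Y)\neq0$, then $Y$ is the top of $W_{m,1}$. We can then form all flags by removing socles, and we get $Q_\p$ itself.
\end{proof}

The next lemma provides the move that we will iterate.

\begin{lemma}\label{lem:continue}
One can assign to each admissible pair $(X,Y)$ an object $Z$ so that:
\begin{enumerate}
\item the triple $(X,Y,Z)$ is admissible, and $v(X)+v(Z)=3v(Y)$;
\item it has a form~\eqref{eq:normal} with $j\geq p_i-1$, and with $j=p_i$ if $p=3$;
\item the map $(X,Y)\mapsto(Y,Z)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
For each phase that occurs, fix one symmetry taking it to $\frac12$. Apply the symmetry chosen for $\ph(Y)$. Then $X$ is a line bundle and $Y=S_{m,l}$ with $p_m=p$. Put
\[
\vy=\begin{cases}
\vc,&\p=(3,3,3),\\
3\vx_i\ \text{ with }\{i,m\}=\{2,3\},&\p=(2,4,4),\\
\vx_1,&\p=(2,3,6),
\end{cases}
\]
and let $Z=X(-\vy-\om)[1]$. In each case $\vy$ has degree $3$, and its coefficient at $\vx_m$ is $0$ modulo $p$. By~\eqref{eq:simple}, $\Ext^1(Y,X)=0$ implies $\Ext^1(Y,X(-\vy))=0$. After a twist, the triple thus has the form~\eqref{eq:normal} with $j\vx_i=\vy$. This proves (1) and (2). For (3), note that $\vy$ depends only on $Y$, so $X$ can be recovered from $Y$ and $Z$.
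\end{proof}

We call $(Y,Z)$ the \emph{continuation} of $(X,Y)$.

\section{Rounds}\label{sec:rounds}

\begin{definition}
A \emph{round} of length $N\geq4$ is a sequence $(X_i)_{i\in\Z}$ such that $X_{i+N}=X_i[1]$ and all triples $(X_{i-1},X_i,X_{i+1})$ are admissible.
\end{definition}

It is convenient to think of an admissible triple $(X,Y,Z)$ as an arrow $(X,Y)\to(Y,Z)$ between admissible pairs. A round is then a path of length $N$ from a pair $(X_0,X_1)$ to the pair $(X_0[1],X_1[1])$.

\begin{proposition}\label{prop:round}
There is a round in which $X_0[1],X_1,X_2,X_3$ are sheaves and
\begin{equation}\label{eq:start}
v(X_0)=(0,-1),\quad v(X_1)=(1,0),\quad v(X_2)=(1,1),\quad v(X_3)=(1,2).
\end{equation}
For $\p=(3,3,3)$ it satisfies $\Hom(X_0,X_1)\neq0$.
\end{proposition}
\begin{proof}
Write $[y_1,y_2,y_3]$ for the line bundle $\Oc(\sum y_i\vx_i)$. By Serre duality there is a non-split extension
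\[
0\to\Oc((d-1)\vx_3+\om)\to E_d\to\Oc(d\vx_3)\to0,
\]
and $v(E_d)=(2,2d-1)$. The bundle $E_d$ is indecomposable. Otherwise it would have a line bundle of degree at least $d$ as a summand. That summand has no nonzero map to the first term, so it would map isomorphically onto the last term and split the sequence.

Table~\ref{tab:rounds} lists $X_1,\dots,X_N$ for each $\p$. Their vectors $v$ are
\[
\begin{array}{ll}
(1,0),(1,1),(1,2),(1,3),(0,1)&\text{for }\p=(3,3,3),\\
(1,0),(1,1),(1,2),(1,3),(2,7),(1,4),(0,1)&\text{for }\p=(2,4,4),\\
(1,0),(1,1),(1,2),(2,5),(1,3),(0,1)&\text{for }\p=(2,3,6).
\end{array}
\]
Extend each sequence by $X_{i+N}=X_i[1]$. Then the phases strictly increase, and consecutive determinants are equal to $1$.

The sets $J$ in the table are computed from~\eqref{eq:floor} and~\eqref{eq:simple}. For $E_d$ we use additivity of $\chi$, and when the second index exceeds $N$ we use~\eqref{eq:J}. None of these sets contains $1$, and each set $J(X_i,X_{i+2})$ contains $2$. So all consecutive triples are admissible. Finally, for $\p=(3,3,3)$ we have $\Hom(X_0,X_1)=\Ext^1(S_{3,1},\Oc)\neq0$.
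\end{proof}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\p=(3,3,3)$&$i=1$&$2$&$3$&$4$&$5$\\\hline
$X_i$&$[0,0,0]$&$[0,2,-1]$&$[0,0,2]$&$[2,2,-1]$&$S_{3,1}$\\
$J(X_i,X_{i+1})$&$2$&$0$&$2$&$2$&$0$\\
$J(X_i,X_{i+2})$&$0,2$&$0,2$&$2$&$0,2$&$2$\\\hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$\p=(2,4,4)$&$i=1$&$2$&$3$&$4$&$5$&$6$&$7$\\\hline
$X_i$&$[0,0,0]$&$[1,0,-1]$&$[0,0,2]$&$[1,0,1]$&$E_4$&$[1,-1,3]$&$S_{3,2}$\\
$J(X_i,X_{i+1})$&$3$&$3$&$3$&$3$&$3$&$3$&$3$\\
$J(X_i,X_{i+2})$&$0,2$&$0,2$&$0,2,3$&$2$&$0,2$&$0,2,3$&$2$\\\hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\p=(2,3,6)$&$i=1$&$2$&$3$&$4$&$5$&$6$\\\hline
$X_i$&$[0,0,0]$&$[1,0,-2]$&$[0,0,2]$&$E_3$&$[0,2,-1]$&$S_{3,3}$\\
$J(X_i,X_{i+1})$&$3$&$3$&$5$&$2$&$4$&$4$\\
$J(X_i,X_{i+2})$&$0,2$&$2,3,5$&$2$&$0,2$&$2,3,5$&$2$\\\hline
\end{tabular}

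\medskip
\caption{\label{tab:rounds}Rounds of lengths $5$, $7$ and $6$.}
\end{table}

\begin{example}
Let $\p=(3,3,3)$, and let us find $J(X_4,X_6)$, where $X_6=X_1[1]$. By~\eqref{eq:floor},
\[
\chi(X_1,\tau^jX_4)=1+j+2\left\lfloor\tfrac{2-j}{3}\right\rfloor+\left\lfloor\tfrac{-1-j}{3}\right\rfloor ,
\]
which equals $0,1,2$ for $j=0,1,2$. Hence $J(X_1,X_4)=\{1,2\}$, and $J(X_4,X_6)=\{0,2\}$ by~\eqref{eq:J}.
\end{example}

\section{Long rounds}\label{sec:long}

Fix the round of Proposition~\ref{prop:round}, and let $N$ be its length.

\begin{proposition}\label{prop:long}
For infinitely many $k>0$ there is a round of length $N+2k$ which begins with the arrow from $(X_0,X_1)$ to its continuation.
\end{proposition}
\begin{proof}
Write $v_i=v(X_i)$, and let $M=\left(\begin{smallmatrix}3&-1\\1&0\end{smallmatrix}\right)$. By~\eqref{eq:start},
\begin{equation}\label{eq:M}
Mv_0=v_1,\qquad Mv_1=3v_1-v_0,\qquad Mv_3=v_2,\qquad Mv_2=3v_2-v_3.
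\end{equation}
Choose a symmetry $g$ acting by $M$. After composing with an even shift, we have $\ph(gX_0)=\ph(X_1)=0$. The phases of $X_1,X_2,X_3$ lie in $(\ph(X_0),\ph(X_0)+1)$. So the phases of $gX_1,gX_2,gX_3$ lie in $(0,1)$, and they are determined by~\eqref{eq:M}. In particular, $\ph(gX_3)=\ph(X_2)$.

Let $\Pc_L$ be the set of admissible pairs with the same phases as $P_L=(X_0,X_1)$. Let $\Pc_R$ be the set of admissible pairs with the same phases as $P_R=(X_2,X_3)$. Both sets are finite, because the members of an admissible pair have primitive vectors $v$.

For $P\in\Pc_L$, the continuation of $P$ has the same phases as $gP$, by~\eqref{eq:M}. So it equals $g\,\sigma_L(P)$ for some $\sigma_L(P)\in\Pc_L$. For $P\in\Pc_R$, the pair $gP$ has vectors $(3v_2-v_3,\,v_2)$. So its continuation has vectors $(v_2,v_3)$ and is an element $\sigma_R(P)$ of $\Pc_R$. We obtain arrows
\[
P\to g\,\sigma_L(P)\quad(P\in\Pc_L),\qquad\qquad gP\to\sigma_R(P)\quad(P\in\Pc_R).
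\]
By Lemma~\ref{lem:continue}(3), the maps $\sigma_L$ and $\sigma_R$ are injective. Hence they are permutations.

Let $k>0$ be a common multiple of their orders. Since $g$ takes arrows to arrows, we have three paths
\begin{gather*}
P_L\to g\,\sigma_L(P_L)\to g^2\sigma_L^2(P_L)\to\dots\to g^kP_L,\\
g^kP_L\to g^k(X_1,X_2)\to g^kP_R,\\
g^kP_R\to g^{k-1}\sigma_R(P_R)\to\dots\to\sigma_R^k(P_R)=P_R.
\end{gather*}
Together they form a path of length $2k+2$ from $P_L$ to $P_R$. Substitute it for the path $P_L\to(X_1,X_2)\to P_R$ in the original round.
\end{proof}

\begin{example}
The vectors $v$ along the new path are
\[
(0,-1),\ (1,0),\ (3,1),\ (8,3),\ (21,8),\ \dots,\ (13,5),\ (5,2),\ (2,1),\ (1,1),\ (1,2).
\]
Their slopes approach $(3-\sqrt5)/2$ from the left, jump over it, and move away to the right.

In any round we have $v_{i-1}+v_{i+1}=a_iv_i$, where $(a_i)$ is the quiddity sequence of a triangulated $N$-gon in the sense of Conway and Coxeter~\cite{CC}. Lemma~\ref{lem:normal} forces $a_i\leq p$. Our construction glues in a long zigzag of triangles, whose vertices have $a_i\leq3$. This is why it needs $p\geq3$.
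\end{example}

\section{The classification}\label{sec:proofs}

\begin{theorem}\label{thm:main}
Let $\p\in\{(3,3,3),(2,4,4),(2,3,6)\}$. Then some reorientation of $Q_\p$ has maximal green sequences of arbitrarily large length. For $\p=(3,3,3)$, this holds for $Q_\p$ itself.
\end{theorem}
\begin{proof}
Let $(Y,Z)$ be the continuation of the pair $(X,Y)=(X_0,X_1)$, and let $T^1$ be a completion of $(X,Y,Z)$. Bring this triple to the form~\eqref{eq:normal} with $j\geq p_i-1$, as in Lemma~\ref{lem:continue}(2). We first define a cluster $U$.

If $j=p_i$, put $U=T^1$. If $j=p_i-1$, let $W$ be the indecomposable sheaf with composition factors $S_{i,2},\dots,S_{i,p_i}$, and let $U$ be obtained from $T^1$ by replacing $X$ with $W$. Removing the top of $W$ gives the first member of the old flag supported at the $i$-th point, or zero if $p_i=2$. So $U$ is a completion of the admissible triple $(\Oc(\vc),Y,Z)$. Moreover, $T^1\geq U$, because $\Ext^1(X,W)=0$.

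In both cases $T^1\rightsquigarrow U$ by Lemma~\ref{lem:handover}(1), and $Q(U)$ is a reorientation of $Q_\p$ by Lemma~\ref{lem:quiver}. For $\p=(3,3,3)$ we have $j=p_i$ and $\Hom(X,Y)\neq0$, so we may choose the flags in such a way that $Q(U)=Q_\p$. The cluster $U$ contains $Y$ and $Z$, and its summands other than $Z$ have phases in $[\ph(X),\ph(Y)]$.

Now take a round $(X_s')$ of length $N'=N+2k$ from Proposition~\ref{prop:long}, so that $(X_0',X_1',X_2')=(X,Y,Z)$. For $2\leq s\leq N'$, choose a completion $T^s$ of $(X'_{s-1},X'_s,X'_{s+1})$. Put $T^{N'+1}=T^1[1]$. Since $N'\geq4$, we have
\[
\ph(X'_{s+2})<\ph(X'_{s-1+N'})=\ph(X'_{s-1})+1,
\]
so $T^s\oplus T^{s+1}$ is narrow. By Lemma~\ref{lem:completion}, the clusters $T^s$ and $T^{s+1}$ satisfy the assumptions of Lemma~\ref{lem:handover}(2) with common summands $X'_s$ and $X'_{s+1}$. So do $U$ and $T^2$, with common summands $Y$ and $Z$. Therefore
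\[
U\rightsquigarrow T^2\rightsquigarrow T^3\rightsquigarrow\dots\rightsquigarrow T^{N'}\rightsquigarrow T^1[1]\rightsquigarrow U[1].
\]
We have $T^s\neq T^{s+1}$, since their smallest phases differ. So this chain has at least $N'-1$ steps. By Proposition~\ref{prop:green}, $Q(U)$ has a maximal green sequence of length at least $N+2k-1$. The cluster $U$ does not depend on $k$, and $k$ can be arbitrarily large.
\end{proof}

We now allow arbitrary triples $\p$ again.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The case $\p=(3,3,3)$ is part of Theorem~\ref{thm:main}. Increasing $p_i$ by one adds a source to $Q_\p$, so the general case follows from Lemma~\ref{lem:source}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\sum1/p_i>1$. Up to order, $\p$ is $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Then $Q_\p$ is mutation equivalent to an acyclic quiver of affine type $\hat D_{r+2}$, $\hat E_6$, $\hat E_7$ or $\hat E_8$, respectively; see~\cite{BKL,GK}. By~\cite{BHIT}, every quiver mutation equivalent to an acyclic quiver of affine type has finitely many maximal green sequences.

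Suppose that $\sum1/p_i\leq1$. After reordering, $\p$ is coordinatewise at least one of the three triples in Theorem~\ref{thm:main}. Take the quiver given by that theorem and lengthen its arms by adding sources. By Lemma~\ref{lem:source}, we get a reorientation of $Q_\p$ with maximal green sequences of arbitrarily large length. Finally, every reorientation is obtained from $Q_\p$ by mutations at sinks and sources $w_{i,j}$ with $j\geq2$.
\end{proof}

\section{Conjectures}\label{sec:conj}

Theorem~\ref{thm:main} applies to particular quivers in three mutation classes. By~\cite{Mi}, every quiver in these classes has at least one maximal green sequence. We expect that one can always be lengthened.

\begin{conjecture}
Every quiver of mutation type $E_6^{(1,1)}$, $E_7^{(1,1)}$ or $E_8^{(1,1)}$ has infinitely many maximal green sequences.
\end{conjecture}

The remaining tubular weight type is $(2,2,2,2)$, which corresponds to the sphere with four punctures. There the analog of a round would have $a_i\leq2$, and only finitely many triangulated polygons satisfy this bound. This suggests that surfaces behave differently.

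\begin{conjecture}
A quiver coming from a triangulated marked surface has finitely many maximal green sequences.
\end{conjecture}

Our argument does not apply to acyclic quivers. For a connected acyclic quiver the radical of the Tits form need not provide two additive labelings, and we have no replacement for the phase. We do not know whether an acyclic quiver can have infinitely many maximal green sequences, nor whether eight is the smallest number of vertices for which finiteness fails.

\begin{thebibliography}{99}

\bibitem{AI}
T.~Aihara and O.~Iyama.
\newblock Silting mutation in triangulated categories.
\newblock {\em J. Lond. Math. Soc. (2)}, 85:633--668, 2012.

\bibitem{ACC}
M.~Alim, S.~Cecotti, C.~C\'ordova, S.~Espahbodi, A.~Rastogi, and C.~Vafa.
\newblock BPS quivers and spectra of complete $\mathcal N=2$ quantum field theories.
\newblock {\em Comm. Math. Phys.}, 323:1185--1227, 2013.

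\bibitem{BG}
M.~Barot and C.~Geiss.
\newblock Tubular cluster algebras.
\newblock {\em Math. Z.}, 271:1091--1115, 2012.

\bibitem{BKL}
M.~Barot, D.~Kussin, and H.~Lenzing.
\newblock The cluster category of a canonical algebra.
\newblock {\em Trans. Amer. Math. Soc.}, 362:4313--4330, 2010.

\bibitem{BDP}
T.~Br\"ustle, G.~Dupont, and M.~P\'erotin.
\newblock On maximal green sequences.
\newblock {\em Int. Math. Res. Not. IMRN}, (16):4547--4586, 2014.

\bibitem{BHIT}
T.~Br\"ustle, S.~Hermes, K.~Igusa, and G.~Todorov.
\newblock Semi-invariant pictures and two conjectures on maximal green sequences.
\newblock {\em J. Algebra}, 473:80--109, 2017.

\bibitem{BY}
T.~Br\"ustle and D.~Yang.
\newblock Ordered exchange graphs.
\newblock In {\em Advances in representation theory of algebras}, pages 135--193. Eur. Math. Soc., 2013.

\bibitem{CC}
J.~H. Conway and H.~S.~M. Coxeter.
\newblock Triangulated polygons and frieze patterns.
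\newblock {\em Math. Gaz.}, 57:87--94 and 175--183, 1973.

\bibitem{FG}
C.~Fu and S.~Geng.
\newblock On maximal green sequence for quivers arising from weighted projective lines.
\newblock {\em Algebr. Represent. Theory}, 26, 2023.

\bibitem{GP}
P.~Galashin and P.~Pylyavskyy.
\newblock Quivers with subadditive labelings: classification and integrability.
\newblock {\em Math. Z.}, 295:945--999, 2020.

\bibitem{GL}
W.~Geigle and H.~Lenzing.
\newblock A class of weighted projective curves arising in representation theory of finite-dimensional algebras.
\newblock In {\em Lecture Notes in Math.} 1273, pages 265--297. Springer, 1987.

\bibitem{GK}
Z.~Greenberg and D.~Kaufman.
\newblock Cluster modular groups of affine and doubly extended cluster algebras.
\newblock Preprint, 2021.

\bibitem{HR}
D.~Happel and C.~M. Ringel.
\newblock Tilted algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 274:399--443, 1982.

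\bibitem{Hu}
T.~H\"ubner.
\newblock Rank additivity for quasi-tilted algebras of canonical type.
\newblock {\em Colloq. Math.}, 75:183--193, 1998.

\bibitem{IZ}
K.~Igusa and Y.~Zhou.
\newblock Tame hereditary algebras have finitely many $m$-maximal green sequences.
\newblock Preprint, 2017.

\bibitem{Ke}
B.~Keller.
\newblock On cluster theory and quantum dilogarithm identities.
\newblock In {\em Representations of algebras and related topics}, pages 85--116. Eur. Math. Soc., 2011.

\bibitem{KD}
B.~Keller, with an appendix by L.~Demonet.
\newblock A survey on maximal green sequences.
\newblock In {\em Contemp. Math.} 758, pages 267--286. Amer. Math. Soc., 2020.

\bibitem{LM93}
H.~Lenzing and H.~Meltzer.
\newblock Sheaves on a weighted projective line of genus one, and representations of a tubular algebra.
\newblock In {\em CMS Conf. Proc.} 14, pages 313--337. Amer. Math. Soc., 1993.

\bibitem{LM00}
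H.~Lenzing and H.~Meltzer.
\newblock The automorphism group of the derived category for a weighted projective line.
\newblock {\em Comm. Algebra}, 28:1685--1700, 2000.

\bibitem{Mel}
H.~Meltzer.
\newblock Exceptional vector bundles, tilting sheaves and tilting complexes for weighted projective lines.
\newblock {\em Mem. Amer. Math. Soc.}, 171(808), 2004.

\bibitem{Mi}
M.~R. Mills.
\newblock Maximal green sequences for quivers of finite mutation type.
\newblock {\em Adv. Math.}, 319:182--210, 2017.

\bibitem{Miz}
Y.~Mizuno.
\newblock Periodic $Y$-systems and Nahm sums: the rank 2 case.
\newblock {\em SIGMA}, 21:094, 2025.

\bibitem{Mu}
G.~Muller.
\newblock The existence of a maximal green sequence is not invariant under quiver mutation.
\newblock {\em Electron. J. Combin.}, 23(2):P2.47, 2016.

\bibitem{Sc}
J.~S. Scott.
\newblock Grassmannians and cluster algebras.
\newblock {\em Proc. London Math. Soc. (3)}, 92:345--380, 2006.

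\bibitem{V}
\`E.~B. Vinberg.
\newblock Discrete linear groups that are generated by reflections.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 35:1072--1112, 1971.

\end{thebibliography}

\end{document}
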